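\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{definition*}{\sc Definition}
\newtheorem*{remarks}{\sc Remarks}

\newcommand{\loc}{{\rm loc}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Div}{{\rm div}\,}

\begin{document}

\title[Short proof of $W^{1,p}$ estimates and Feller property]{A short proof of the $W^{1,p}$ estimates and of the Feller property for the Kolmogorov operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L=-\nabla \cdot a \cdot \nabla + b \cdot \nabla$ in $\mathbb R^d$, $d \geq 3$, with $a=I+c\,\ff \otimes \ff$ and with $\nabla \ff$ and $b$ form-bounded. Kinzebulatov and Sem\"{e}nov proved, under explicit constraints on $c$ and the form-bounds, that the resolvent of $L$ maps $L^q$ into $W^{1,qd/(d-2)}$ and that $-L$ generates a Feller semigroup. We give a short self-contained proof of both results, under a single condition which follows from theirs. A bound on the normalized $q$-Laplacian removes the free parameters and the case analysis from the gradient estimate. One truncation lemma replaces both the iteration procedure $L^p \rightarrow L^\infty$ and the separate proof of strong continuity.
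\end{abstract}

\maketitle

\textbf{1.~}Let $d \geq 3$. The subject of this note is the operator
$$
L=-\nabla \cdot a \cdot \nabla + b \cdot \nabla \quad \text{ in } \mathbb R^d,
$$
whose drift may have critical-order singularities and whose matrix may be discontinuous. A function or a vector field $h \in L^2_{\loc}$ is called form-bounded, $h \in \mathbf F_\delta$, if for some $\lambda>0$
\begin{equation}
\label{fb}
\|h\varphi\|_2^2 \leq \delta\bigl(\|\nabla \varphi\|_2^2+\lambda\|\varphi\|_2^2\bigr), \qquad \varphi \in W^{1,2},
\end{equation}
that is, if $\||h|(\lambda-\Delta)^{-\frac12}\|_{2 \rightarrow 2} \leq \sqrt{\delta}$. We assume that
\begin{equation}
\label{a}
\tag{$\star$}
a=I+c\,\ff \otimes \ff, \quad c>-1, \quad \ff \in [W^{1,2}_{\loc}]^d, \quad |\ff| \leq 1, \qquad b \in \mathbf F_\delta,
\end{equation}
where $\delta=0$ is allowed and means $b=0$. For the regularity results we also assume that
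\begin{equation}
\label{C}
\tag{$\mathbf C$}
|\nabla \ff|:=\Bigl(\sum_{i}|\nabla_i \ff|^2\Bigr)^{\frac12} \in \mathbf F_{\delta_\ff}, \qquad \nabla a \in \mathbf F_{\delta_a}, \quad \text{ where } (\nabla a)_k:=\sum_i\nabla_i a_{ik}.
\end{equation}
The first inclusion holds with $\delta_\ff=\sum_i\delta^i$ if $\nabla_i\ff \in \mathbf F_{\delta^i}$. It implies the second for some $\delta_a$, since $|\nabla a| \leq |c|(\sqrt d+1)|\nabla \ff|$. We fix one $\lambda$ that serves for all three form-bounds. By Hardy's inequality, $\ff(x)=|x|^{-1}x$ and $b(x)=\frac{d-2}{2}\sqrt{\delta}|x|^{-2}x$ are examples.

For $a=I$ and $\delta<1 \wedge (\frac{2}{d-2})^2$, Kovalenko and Sem\"{e}nov \cite{KS} estimated the gradient of the resolvent by means of the test function $-\Div(|\nabla u|^{q-2}\nabla u)$, and then constructed a Feller semigroup by a Moser-type iteration. Kinzebulatov and Sem\"{e}nov \cite[Theorems 2 and 3]{KiS} extended both results to the coefficients \eqref{a}, \eqref{C}. These are the theorems that we reprove. The same scheme was later used for more general matrices in \cite{KiS3} and for time-dependent coefficients in \cite{KiS5,BK}. Other constructions of the Feller semigroup are known. One rests on an explicit formula for the resolvent when $a=I$ \cite{Ki}. Another uses De Giorgi's H\"{o}lder estimates and the Arzel\`{a}-Ascoli Theorem, see \cite{KiS4} and, for variable $a$, \cite{KiV}. The latter admits larger $\delta$ than we do, but does not yield gradient bounds.

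We keep from \cite{KS,KiS} the test function, the use of the equation to estimate $\Delta u$, and the appeal to Trotter's theorem. The proof becomes simpler in three places.

\smallskip

(a) In \cite{KiS} the gradient estimate involves five free parameters and four cases, in each of which one must check the sign of the coefficient of the Hessian. We observe that the test function obeys a second bound, which does not use the equation (Lemma \ref{lem_q}). The smaller of the two bounds produces the right sign automatically, so no parameters or cases remain. The whole calculation takes place on $C_c^\infty$ and does not involve the spectral parameter.

\smallskip

(b) Trotter's theorem in $C_\infty$ has two hypotheses. In \cite[Lemmas 3--5]{KiS} one is verified by the iteration and the other by a separate argument, with the details left to \cite{KS,KiS2}. We deduce both from Lemma \ref{lem_tr}, which has a proof of a few lines. Only the gradient of the limiting solution enters.

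\smallskip

(c) The existence of the $L^r$ semigroups and the convergence of their approximations are quoted in \cite{KiS} from \cite{KiS2}. Here they are proved together, by compactness and uniqueness.

\smallskip

The tools are classical. Lemma \ref{lem_q} follows from the integrated Bochner identity for the $q$-Laplacian. Lemma \ref{lem_tr} combines Stampacchia's truncation \cite{St} with the differential inequality of \cite[Ch.\,2, Lemma 5.1]{LU}. Lemma \ref{lem_en} is a version of the $L^r$ energy inequality with cutoff used in \cite{KS,KiS2,KiS5}. All three are proved below.

\medskip

\textbf{2.~}We turn to the precise statements. Functions are real-valued (for complex $f$, treat the real and imaginary parts separately). We write $\langle h\rangle:=\int_{\mathbb R^d}h\,dx$ and $\langle g,h\rangle:=\langle g \cdot h\rangle$. The space $C_\infty$ consists of the continuous functions that vanish at infinity, and $C_b^\infty$ of the smooth functions that are bounded together with each derivative. Put
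$$
j:=\frac{d}{d-2}, \quad \sigma:=1 \wedge (1+c), \quad \xi:=1 \vee (1+c), \quad \delta_1:=\sigma^{-2}\delta, \quad \omega:=\lambda\sqrt\delta.
$$

\begin{definition*}
A sequence $(a_n,b_n)$ with entries in $C_b^\infty$ is \textit{admissible} if $a_n$ is symmetric, $\sigma I \leq a_n \leq \xi I$, $b_n$ satisfies \eqref{fb} with the same $\delta$ and $\lambda$ as $b$, and $a_n \rightarrow a$, $b_n \rightarrow b$ in $L^2_{\loc}$. We write $L_n:=-\nabla \cdot a_n \cdot \nabla+b_n \cdot \nabla$.
\end{definition*}

Inequality \eqref{fb} is invariant under translations of $h$. By Jensen's inequality it therefore persists under convolution with a probability density. Hence the Friedrichs mollifications $(\rho_n \ast a,\rho_n \ast b)$ are admissible.

Given $q \geq 2$, set
$$
s:=\frac q2\sqrt{\delta_\ff}, \qquad \alpha:=\frac q2\sqrt{\delta_a}, \qquad \beta:=\frac q2\sqrt{\delta},
$$
$$
\psi(\tau):=1+c\tau^2-|c|s(1+\tau), \qquad \theta(\tau):=1 \wedge (\alpha+\beta+|c|\tau).
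$$
Our only constraint will be
\begin{equation}
\label{K}
\tag{$\mathbf K_q$}
\kappa_1+(q-2)\kappa_0>0, \quad \text{ where } \quad \kappa_1:=\min_{[0,1]}(\psi-\beta\theta), \quad \kappa_0:=\min_{[0,1]}(\psi-\beta).
\end{equation}

\begin{theorem}[$L^q$ theory of $-\nabla \cdot a \cdot \nabla + b \cdot \nabla$]
\label{thm:reg}
Assume \eqref{a}.

\smallskip

{\rm(\textit{i})} Let $\delta_1<4$ and $r_c:=\frac{2}{2-\sqrt{\delta_1}}$. For every $r \in [r_c,\infty[$ there is a realization $\Lambda_r$ of $L$ in $L^r$ such that $e^{-t\Lambda_r}$ is a positivity preserving, $L^\infty$ contraction $C_0$ semigroup and $\|e^{-t\Lambda_r}\|_{r \rightarrow r} \leq e^{\omega t}$. For $f \in C_c^\infty$ and $\mu>\omega$, the function $u=(\mu+\Lambda_r)^{-1}f$ is a weak solution of $(\mu+L)u=f$. If $r>r_c$, then for every admissible sequence
$$
e^{-t\Lambda_r}=s\mbox{-}L^r\mbox{-}\lim_n e^{-tL_n} \quad (\text{locally uniformly in } t \geq 0).
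$$

{\rm(\textit{ii})} Let \eqref{C} hold, and let \eqref{K} hold for some $q \geq 2$. Then $\delta_1<1$ and $D(\Lambda_q) \subset W^{1,q} \cap W^{1,qj}$. For all $\mu>\mu_0:=3\lambda$ and $f \in L^q$, the function $u=(\mu+\Lambda_q)^{-1}f$ satisfies
\begin{equation}
\label{reg}
\tag{$\star\star$}
\|\nabla u\|_q \leq K_1(\mu-\mu_0)^{-\frac12}\|f\|_q, \qquad \|\nabla u\|_{qj} \leq K_2(\mu-\mu_0)^{\frac1q-\frac12}\|f\|_q,
\end{equation}
where $K_1$, $K_2$ depend only on $d,q,c,\delta,\delta_a,\delta_\ff$.
\end{theorem}

\begin{remarks}
1.~The constraints of \cite{KiS} imply \eqref{K}. Indeed, for $t \geq 0$,
$$
\min_{0 \leq \tau \leq 1}(c\tau^2-|c|t\tau)=-|c|\Phi(t), \qquad
\Phi(t):=\left\{
\begin{array}{ll}
t^2/4 & \text{ if } c>0,\ t \leq 2,\\
t-1 & \text{ if } c>0,\ t \geq 2,\\
t+1 & \text{ if } c \leq 0.
\end{array}
\right.
$$
So, replacing $\theta(\tau)$ by its majorant $\alpha+\beta+|c|\tau$, we see that \eqref{K} follows from
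\begin{equation}
\label{old}
|c|\bigl[(q-1)s+\Phi(s+\beta)+(q-2)\Phi(s)\bigr]<q-1-Q, \qquad Q:=\beta(q-2+\alpha+\beta).
\end{equation}
The square bracket equals
$$
\begin{array}{ll}
(q-1)s+\frac14(s+\beta)^2+\frac14(q-2)s^2 & \text{ if } c>0,\ s+\beta \leq 2,\\[1mm]
qs+\frac14(q-2)s^2+\beta-1 & \text{ if } c>0,\ s \leq 2<s+\beta,\\[1mm]
(q-1)(2s-1)+\beta & \text{ if } c>0,\ s>2,\\[1mm]
(q-1)(2s+1)+\beta & \text{ if } c<0.
\end{array}
$$
Thus \eqref{old} is exactly the list of constraints on $c$ in \cite[Theorem 2(\textit{ii})]{KiS}. For $b=0$ it reads $|c|(s+\Phi(s))<1$, which is the constraint in \cite[Theorem 1(\textit{ii})]{KiS}. In that case $r_c=1$ and $\omega=0$. Hence Theorem \ref{thm:reg} contains both of these theorems.

2.~Since $\kappa_1 \geq \kappa_0$, condition \eqref{K} also holds whenever $\kappa_0>0$, whatever the value of $\delta_a$.
\end{remarks}

\begin{theorem}[Feller semigroup for $-\nabla \cdot a \cdot \nabla + b \cdot \nabla$]
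\label{thm:feller}
Assume \eqref{a} and \eqref{C}, and let \eqref{K} hold for some $q \geq 2 \vee (d-2)$.

\smallskip

{\rm(\textit{i})} For every admissible sequence the limit
$$
e^{-t\Lambda_{C_\infty}}:=s\mbox{-}C_\infty\mbox{-}\lim_n e^{-tL_n} \quad (\text{locally uniformly in } t \geq 0)
$$
exists. It is a positivity preserving contraction $C_0$ semigroup, independent of the sequence.

\smallskip

{\rm(\textit{ii})} There is $r>d-2$ such that, for all $\mu>\mu_0$, the restriction of $(\mu+\Lambda_{C_\infty})^{-1}$ to $L^r \cap C_\infty$ extends to a bounded operator from $L^r$ to $C_\infty \cap C^{0,1-\frac{d}{rj}}$.

\smallskip

{\rm(\textit{iii})} For $t>0$, $e^{-t\Lambda_{C_\infty}}$ is an integral operator. Its kernel is the transition probability density of a Feller process.
\end{theorem}

We have $-a \cdot \nabla^2+b \cdot \nabla=-\nabla \cdot a \cdot \nabla+(\nabla a+b) \cdot \nabla$, and $\nabla a+b \in \mathbf F_{\delta_2}$ with $\sqrt{\delta_2}:=\sqrt{\delta_a}+\sqrt\delta$. This gives at once the non-divergence form results \cite[Corollaries 1 and 2]{KiS}.

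\begin{corollary}[$-a \cdot \nabla^2 + b \cdot \nabla$]
\label{cor}
Let $\nabla a \in \mathbf F_{\delta_a}$. Theorems \ref{thm:reg} and \ref{thm:feller}, with $\delta_2$ in place of $\delta$, hold for $-a \cdot \nabla^2+b \cdot \nabla$. As approximating operators one can take $-a_n \cdot \nabla^2+b_n \cdot \nabla$, where $(a_n,b_n)$ is admissible, $\nabla a_n \in \mathbf F_{\delta_a}$ with the same $\lambda$, and $\nabla a_n \rightarrow \nabla a$ in $L^2_{\loc}$.
\end{corollary}

\begin{remarks}
1.~The sequence used in \cite{KiS} is $a_n=I+c\,\ff_n \otimes \ff_n$, $\ff_n=e^{\epsilon_n\Delta}(\eta_n\ff)$, $b_n=e^{\epsilon_n\Delta}(\mathbf 1_nb)$, where $\epsilon_n \downarrow 0$ and the compactly supported cutoffs $0 \leq \eta_n,\mathbf 1_n \leq 1$ increase to $1$. It is admissible, because $|\ff_n| \leq 1$ and $|\mathbf 1_nb| \leq |b|$. So Theorem \ref{thm:feller} contains \cite[Theorem 3]{KiS}.

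2.~The conditions on $\nabla a_n$ in Corollary \ref{cor} hold for $a_n=\rho_n \ast a$. In \cite{KiS} they are imposed throughout. Theorems \ref{thm:reg} and \ref{thm:feller} do not need them.
\end{remarks}

\section{Proof of Theorem \ref{thm:reg}}

We use two standard facts.

\smallskip

(A) \textit{Smooth coefficients.} The closure of $-L_n \upharpoonright C_c^\infty$ generates a $C_0$ semigroup $e^{-tL_n}$ in $C_\infty$ and in each $L^r$, $1<r<\infty$, where its domain is $W^{2,r}$. These semigroups are consistent, positivity preserving $L^\infty$ contractions. We denote the resolvents by $R_n(\mu):=(\mu+L_n)^{-1}$.

\smallskip

(B) \textit{The Trotter-Kato Theorem} \cite[Theorem III.4.9]{EN}. Let $T_n^t$ be $C_0$ semigroups on a Banach space, with $\|T_n^t\| \leq e^{\omega t}$. Suppose that their resolvents converge strongly to operators $R(\mu)$ for all large $\mu$, and that $\mu R(\mu)f \rightarrow f$ weakly as $\mu \rightarrow \infty$ for a dense set of $f$. Then $T_n^t$ converge strongly, locally uniformly in $t \geq 0$, to a $C_0$ semigroup with resolvent $R(\mu)$. (The second hypothesis ensures that the range of $R(\mu)$, which does not depend on $\mu$ by the resolvent identity, is dense.)

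\smallskip

Set
$$
\mathcal E[u,\varphi]:=\mu\langle u,\varphi\rangle+\langle a\nabla u,\nabla\varphi\rangle+\langle b \cdot \nabla u,\varphi\rangle,
$$
and let $\mathcal E_n$ be the same form with the coefficients $a_n$, $b_n$. A function $u \in W^{1,2}_{\loc}$ is a weak solution of $(\mu+L)u=f$ if $\mathcal E[u,\varphi]=\langle f,\varphi\rangle$ for all $\varphi \in C_c^\infty$. By \eqref{fb}, this identity extends to compactly supported $\varphi \in W^{1,2}$. Fix $\chi \in C_c^\infty$ with $0 \leq \chi \leq 1$ and $\chi=1$ near the origin, and put $\chi_\ell(x):=\chi(x/\ell)$.

\medskip

\textit{Proof of (i)}.

\begin{lemma}
\label{lem_en}
Let $r>r_c$ and $\mu>\omega$. Let $u \in L^r \cap L^\infty$ be a weak solution of $(\mu+L)u=f$, or of $(\mu+L_n)u=f$, with $f \in L^r$. Then, for all $\zeta \in C_b^\infty$,
$$
(\mu-\omega)\langle\zeta^2|u|^r\rangle \leq \langle\zeta^2|f||u|^{r-1}\rangle+C(r,c,\delta)\langle|\nabla\zeta|^2|u|^r\rangle.
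$$
\end{lemma}

\begin{proof}
We may assume that $\zeta$ has compact support (use $\zeta\chi_\ell$ and let $\ell \rightarrow \infty$). Put $U:=|u|$ if $r \geq 2$, and $U:=(u^2+\varepsilon)^{1/2}$, $\varepsilon>0$, if $r<2$. Set $z:=U^{r/2}$ and $G:=\|\zeta U^{\frac r2-1}\nabla u\|_2$. The test function $\zeta^2uU^{r-2}$ gives
$$
\mu\langle\zeta^2u^2U^{r-2}\rangle+(r-1)\sigma G^2 \leq \langle\zeta^2|f|U^{r-1}\rangle+2\xi G\|z\nabla\zeta\|_2+G\|b\zeta z\|_2.
$$
By \eqref{fb} and $\|\zeta\nabla z\|_2 \leq \frac r2G$,
$$
G\|b\zeta z\|_2 \leq \sqrt\delta\,G\Bigl[\bigl(\tfrac{r^2}{4}G^2+\lambda\|\zeta z\|_2^2\bigr)^{\frac12}+\|z\nabla\zeta\|_2\Bigr] \leq \tfrac r2\sqrt\delta\,G^2+\omega\|\zeta z\|_2^2+\sqrt\delta\,G\|z\nabla\zeta\|_2.
$$
The inequality $r>r_c$ means that $(r-1)\sigma>\frac r2\sqrt\delta$. So Young's inequality eliminates $G$ at the cost of a term $C\|z\nabla\zeta\|_2^2$. Finally, let $\varepsilon \downarrow 0$.
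\end{proof}

Let $(a_n,b_n)$ be admissible, $r>r_c$ and $\mu>\omega$. Lemma \ref{lem_en} with $\zeta=1$ gives $(\mu-\omega)\|u\|_r \leq \|(\mu+L_n)u\|_r$ for $u \in C_c^\infty$. Hence $\|e^{-tL_n}\|_{r \rightarrow r} \leq e^{\omega t}$.

Let $f \in C_c^\infty$ and $u_n:=R_n(\mu)f$, so that $\|u_n\|_\infty \leq \mu^{-1}\|f\|_\infty$. For $\zeta \in C_c^\infty$ the norms $\|b_n\zeta\|_2$ are bounded, so the test function $\zeta^2u_n$ yields
\begin{equation}
\label{cacc}
\|\zeta\nabla u_n\|_2^2 \leq C_{\zeta,f}\,(\mu^{-1}+\mu^{-2}).
\end{equation}
Lemma \ref{lem_en} with $\zeta=1-\chi_\ell$ gives $\sup_n\langle(1-\chi_\ell)^2|u_n|^r\rangle=O(\ell^{-2})$ as $\ell \rightarrow \infty$. By these three bounds and Rellich's theorem, $\{u_n\}$ is relatively compact in $L^r$. Along a convergent subsequence the gradients converge weakly in $L^2_{\loc}$, so every limit point is a weak solution of $(\mu+L)u=f$ in $L^r \cap L^\infty$. Such a solution is unique, by Lemma \ref{lem_en} with $\zeta=1$. Therefore $R_n(\mu)$ converges strongly in $L^r$ to an operator $R(\mu)$ that does not depend on the sequence.

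The function $u=R(\mu)f$ inherits \eqref{cacc}. Hence, for $\varphi \in C_c^\infty$,
$$
\langle f-\mu u,\varphi\rangle=\langle a\nabla u,\nabla\varphi\rangle+\langle b \cdot \nabla u,\varphi\rangle \rightarrow 0 \quad \text{ as } \mu \rightarrow \infty.
$$
Since $\|\mu u\|_r$ stays bounded, $\mu R(\mu)f \rightarrow f$ weakly in $L^r$. Now (B) gives (\textit{i}) for $r>r_c$, because positivity, the norm bounds and consistency all pass to the limit.

Denote the limit semigroup by $T^t$, and let $f \in L^1 \cap L^\infty$. Letting $r \downarrow r_c$, we get $\|T^tf\|_{r_c} \leq e^{\omega t}\|f\|_{r_c}$ from Fatou's lemma. As $t \downarrow 0$, $T^tf \rightarrow f$ in measure and $\limsup\|T^tf\|_{r_c} \leq \|f\|_{r_c}$. Hence $T^tf \rightarrow f$ in $L^{r_c}$ by the Riesz-Scheff\'{e} lemma. This settles the case $r=r_c$.

\medskip

\textit{Proof of (ii)}. Since $\theta \leq 1$, we have $\kappa_1 \geq \kappa_0$, so \eqref{K} forces
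\begin{equation}
\label{k1}
\kappa_1>0.
\end{equation}
Take $\tau=0$ if $c \geq 0$ and $\tau=1$ if $c<0$. Then $\psi(\tau) \leq \sigma$ and $|c|\tau=1-\sigma$. If $\beta \geq \sigma$, then $\theta(\tau)=1$ and $\kappa_1 \leq \sigma-\beta \leq 0$, contrary to \eqref{k1}. Thus $\sqrt\delta \leq \beta<\sigma$. In particular, $\delta_1<1$, $r_c<2$ and $\omega<\lambda$.

We work with $a_n=\rho_n \ast a$ and $b_n=\rho_n \ast b$. Below, $C$ denotes constants that depend only on $d,q,c,\delta,\delta_a,\delta_\ff$. It suffices to prove that, for all $u \in C_c^\infty$,
\begin{equation}
\label{apriori}
\|\nabla u\|_q \leq C\|u\|_q^{\frac12}N^{\frac12}, \qquad \|\nabla u\|_{qj} \leq C\|\nabla u\|_q^{1-\frac2q}N^{\frac2q}, \qquad N:=\lambda\|u\|_q+\|L_nu\|_q.
\end{equation}
Indeed, by density \eqref{apriori} then holds for $u=R_n(\mu)f \in W^{2,q}$. For this $u$ and $\mu>3\lambda$ we have $\|u\|_q \leq (\mu-\lambda)^{-1}\|f\|_q$ and $N \leq \|f\|_q+(\mu+\lambda)\|u\|_q \leq 3\|f\|_q$. This gives \eqref{reg} for $R_n(\mu)f$, and by (\textit{i}) the bounds pass to the limit. The assertion about $D(\Lambda_q)$ then follows from the Gagliardo-Nirenberg inequality $\|u\|_{qj} \leq C(\|u\|_q+\|\nabla u\|_{qj})$.

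\smallskip

\textbf{1.~}Let $u \in C_c^\infty$, $w:=\nabla u$ and $H:=\nabla^2u$. Put $e:=w/|w|$ (with $e:=0$ where $w=0$) and $\nabla_e:=\sum_ke_k\nabla_k$, so that $\nabla_ew=He$.

In the rest of this section $\ff$ stands for $\ff(x-y)$, and $\mathsf M$ denotes the mean in $y$ with respect to $\rho_n(y)dy$. Thus $a_n=I+c\,\mathsf M(\ff \otimes \ff)$. For scalar, vector or matrix functions, with the Euclidean product of entries, put
$$
(g,h):=\bigl\langle|w|^{q-2}\,\mathsf M(g \cdot h)\bigr\rangle, \qquad [h]:=(h,h)^{\frac12}.
$$
Set
$$
X:=[H], \qquad Y:=[He] \leq X, \qquad Z:=\sqrt\lambda\,[w]+[L_nu], \qquad \Pi:=\Delta u+(q-2)\,e \cdot He.
$$
Our aim is the inequality $X \leq CZ$.

The vector field $V:=|w|^{q-2}w$ is of class $C^1$. By the symmetry of $H$,
$$
\nabla_iV_k=|w|^{q-2}\bigl(\nabla_kw_i+(q-2)e_k\nabla_ew_i\bigr), \qquad \Div V=|w|^{q-2}\Pi.
$$
For $v \in [C_c^\infty]^d$, two integrations by parts give $\langle\Div v,\Div V\rangle=\sum_{i,k}\langle\nabla_kv_i,\nabla_iV_k\rangle$, that is,
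\begin{equation}
\label{id}
(\Div v,\Pi)=\sum_k(\nabla_kv,\nabla_kw)+(q-2)(\nabla_ev,\nabla_ew).
\end{equation}
We use this identity twice, with $v=w$ and with $v=a_nw$.

\begin{lemma}
\label{lem_q}
$[\Pi] \leq \bigl(X \wedge [\Delta u]\bigr)+(q-2)Y$.
\end{lemma}

\begin{proof}
The bound with $[\Delta u]$ is the triangle inequality. Next, \eqref{id} with $v=w$ reads $(\Delta u,\Pi)=X^2+(q-2)Y^2$. Since $Y \leq X$,
$$
[\Pi]^2=(\Delta u,\Pi)+(q-2)(e \cdot He,\Pi) \leq X^2+(q-2)Y\bigl(X+[\Pi]\bigr).
$$
Subtract $X^2$ and cancel the factor $X+[\Pi]$.
\end{proof}

\textbf{2.~}We apply the form-bounds to $\varphi=|w|^{q/2}$, for which $\|\nabla\varphi\|_2=\frac q2Y$ and $\|\varphi\|_2=[w]$. They hold for the translates of $|\nabla\ff|$, for $\nabla a_n=\rho_n \ast \nabla a$ and for $b_n$. Put $v:=a_nw$, so that $\Div v=b_n \cdot w-L_nu$. Then
\begin{equation}
\label{three}
S:=\bigl[\,|\nabla\ff||w|\,\bigr] \leq sY+CZ, \qquad [\nabla a_n \cdot w] \leq \alpha Y+CZ, \qquad [\Div v] \leq \beta Y+CZ.
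\end{equation}
Since $|\ff| \leq 1$, there are $\tau,\tau' \in [0,1]$ such that $[H\ff]=\tau X$ and $[\ff \cdot He]=\tau'Y$.

We first bound $(\Div v,\Pi)$ from below. For any direction $\nu$, writing $h:=\nabla_\nu w$, we have
\begin{align*}
\nabla_\nu v \cdot h&=|h|^2+c\,\mathsf M\bigl\{(\ff \cdot h)^2+(\nabla_\nu\ff \cdot h)(\ff \cdot w)+(\nabla_\nu\ff \cdot w)(\ff \cdot h)\bigr\}\\
&\geq \mathsf M\bigl\{|h|^2+c(\ff \cdot h)^2-|c||\nabla_\nu\ff||w|\bigl(|h|+|\ff \cdot h|\bigr)\bigr\}.
\end{align*}
Insert this in \eqref{id}, for the coordinate directions and for $\nu=e$. The Cauchy-Schwarz inequality gives
$$
(\Div v,\Pi) \geq (1+c\tau^2)X^2-|c|(1+\tau)SX+(q-2)\bigl\{(1+c\tau'^2)Y^2-|c|(1+\tau')SY\bigr\}.
$$
So, by \eqref{three} and $Y \leq X$,
\begin{equation}
\label{lower}
(\Div v,\Pi) \geq \psi(\tau)X^2+(q-2)\psi(\tau')Y^2-CZX.
\end{equation}

For the upper bound, note that $\Delta u=\Div v-\nabla a_n \cdot w-c\,\mathsf M(\ff \cdot H\ff)$. By \eqref{three}, this gives $[\Delta u] \leq (\alpha+\beta+|c|\tau)X+CZ$. Lemma \ref{lem_q} now yields $[\Pi] \leq \theta(\tau)X+(q-2)Y+CZ$, whence
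\begin{equation}
\label{upper}
(\Div v,\Pi) \leq [\Div v][\Pi] \leq \beta\theta(\tau)X^2+(q-2)\beta Y^2+CZ(X+Z).
\end{equation}

Comparing \eqref{lower} with \eqref{upper}, we obtain
$$
\kappa_1X^2+(q-2)\kappa_0Y^2 \leq CZ(X+Z).
$$
The left-hand side is affine in $Y^2 \in [0,X^2]$, so it is at least $\min\{\kappa_1,\kappa_1+(q-2)\kappa_0\}X^2$. This minimum is positive by \eqref{k1} and \eqref{K}. Hence $X \leq CZ$.

\smallskip

\textbf{3.~}By H\"{o}lder's inequality,
$$
[u] \leq \|w\|_q^{\frac q2-1}\|u\|_q, \qquad Z \leq \|w\|_q^{\frac q2-1}\bigl(\sqrt\lambda\|w\|_q+\|L_nu\|_q\bigr).
$$
Also, by Lemma \ref{lem_q}, $\|w\|_q^q=\langle\nabla u,V\rangle=-(u,\Pi) \leq (q-1)[u]X \leq C[u]Z$. Therefore
$$
\|w\|_q^2 \leq C\|u\|_q\bigl(\sqrt\lambda\|w\|_q+\|L_nu\|_q\bigr),
$$
and Young's inequality gives the first bound in \eqref{apriori}. In particular, $\sqrt\lambda\|w\|_q \leq CN$. Now the Sobolev inequality for $|w|^{q/2}$ yields
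$$
\|w\|_{qj}^{\frac q2} \leq CY \leq CZ \leq C\|w\|_q^{\frac q2-1}N,
$$
which is the second bound. Theorem \ref{thm:reg} is proved. \qed

\section{The truncation lemma}

In this section $\delta_1<1$ and $\mu \geq \lambda$. Put $\|\varphi\|_*^2:=\|\nabla\varphi\|_2^2+\lambda\|\varphi\|_2^2$. By \eqref{fb}, the form $\mathcal E$ is bounded on $W^{1,2}$ and
\begin{equation}
\label{coer}
\mathcal E[\varphi,\varphi] \geq (\sigma-\sqrt\delta)\|\varphi\|_*^2, \qquad \sigma-\sqrt\delta>0.
\end{equation}
The same holds for the forms $\mathcal E_n$ of any admissible sequence.

\begin{lemma}
\label{lem_tr}
Let $d<p<\infty$ and $\gamma:=\frac1d-\frac1p$. Let $(\mathcal E',b')$ be either $(\mathcal E,b)$ or $(\mathcal E_n,b_n)$. Suppose that $g \in W^{1,2}$ and $0 \leq h \in L^2 \cap L^p$ satisfy
\begin{equation}
\label{hyp}
|\mathcal E'[g,\varphi]| \leq \bigl\langle h,|\nabla\varphi|+(|b|+|b'|)|\varphi|\bigr\rangle \quad \text{ for all } \varphi \in W^{1,2}.
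\end{equation}
Then
$$
\|g\|_\infty^{1+2\gamma} \leq C\|h\|_p\|g\|_2^{2\gamma}, \qquad C=C(d,p,\sigma,\delta).
$$
\end{lemma}

\begin{proof}
For $k>0$ put $\varphi:=(g-k)_+$, $m(k):=|\{g>k\}|$ and $F(k):=\langle\varphi\rangle=\int_k^\infty m(l)\,dl$. We have $\mathcal E'[g,\varphi]=\mathcal E'[\varphi,\varphi]+\mu kF(k) \geq \mathcal E'[\varphi,\varphi]$. Hence, by \eqref{coer}, \eqref{hyp} and \eqref{fb},
$$
(\sigma-\sqrt\delta)\|\varphi\|_* \leq 3\|h\mathbf 1_{\{g>k\}}\|_2 \leq 3\|h\|_p\,m^{\frac12-\frac1p}.
$$
By the H\"{o}lder and Sobolev inequalities,
$$
F \leq \|\varphi\|_{2j}\,m^{\frac12+\frac1d} \leq Bm^{1+\gamma}, \qquad B:=C\|h\|_p.
$$
Since $F'=-m$ a.e., the function $(F/B)^{\frac{\gamma}{1+\gamma}}$ has derivative at most $-\frac{\gamma}{(1+\gamma)B}$ as long as $F>0$. Its value at $k$ is at most $m(k)^\gamma$. So $F$ vanishes at $k+\frac{1+\gamma}{\gamma}Bm(k)^\gamma$. By Chebyshev's inequality, this gives
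$$
g \leq k+\tfrac{1+\gamma}{\gamma}B\bigl(\|g\|_2/k\bigr)^{2\gamma} \quad \text{ a.e.}
$$
The same bound holds for $-g$. Thus $g$ is bounded, and it remains to take $k=\frac12\|g\|_\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:feller}}

The numbers $\kappa_0$ and $\kappa_1$ depend continuously on $q$. Increasing $q$ slightly, we may assume that $q>d-2$, so that $p:=qj>d$. Recall that $\delta_1<1$, so Theorem \ref{thm:reg}(\textit{i}) applies with $r=2$.

\smallskip

\textit{Proof of (i)}. We verify the two hypotheses of (B) in $C_\infty$. Let $(a_n,b_n)$ be admissible, $f \in C_c^\infty$, $\mu>\mu_0$, $u_n:=R_n(\mu)f$ and $u:=R(\mu)f$. By Theorem \ref{thm:reg}, $u_n \rightarrow u$ in $L^2$ and $|\nabla u| \in L^p$. By \eqref{coer}, $\{u_n\}$ is bounded in $W^{1,2}$. Hence $u \in W^{1,2}$, and $\mathcal E[u,\varphi]=\langle f,\varphi\rangle=\mathcal E_n[u_n,\varphi]$ for all $\varphi \in W^{1,2}$. It follows that
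\begin{align}
\mathcal E_n[u_n-u,\varphi]&=\langle(a-a_n)\nabla u,\nabla\varphi\rangle+\langle(b-b_n) \cdot \nabla u,\varphi\rangle, \label{e1}\\
\mathcal E[f-\mu u,\varphi]&=\langle a\nabla f,\nabla\varphi\rangle+\langle b \cdot \nabla f,\varphi\rangle. \label{e2}
\end{align}
Lemma \ref{lem_tr} applies to \eqref{e1} with $h=\xi|\nabla u|$ and to \eqref{e2} with $h=\xi|\nabla f|$. It gives
\begin{align*}
\|u_n-u\|_\infty^{1+2\gamma}&\leq C\|\nabla u\|_p\|u_n-u\|_2^{2\gamma} \rightarrow 0 \quad \text{ as } n \rightarrow \infty,\\
\|f-\mu u\|_\infty^{1+2\gamma}&\leq C\|\nabla f\|_p\|f-\mu(\mu+\Lambda_2)^{-1}f\|_2^{2\gamma} \rightarrow 0 \quad \text{ as } \mu \rightarrow \infty.
\end{align*}
Since $\|R_n(\mu)\|_{\infty \rightarrow \infty} \leq \mu^{-1}$ and $C_c^\infty$ is dense in $C_\infty$, both hypotheses of (B) hold. This proves (\textit{i}).

\smallskip

\textit{Proof of (ii)}. On $L^q \cap C_\infty$ the operators $(\mu+\Lambda_{C_\infty})^{-1}$ and $(\mu+\Lambda_q)^{-1}$ agree, both being limits of $R_n(\mu)$. By Theorem \ref{thm:reg}(\textit{ii}), the latter is bounded from $L^q$ to $W^{1,p}$. By Morrey's theorem, $W^{1,p}$ embeds in $C_\infty \cap C^{0,1-\frac dp}$. So we can take $r=q$.

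\smallskip

\textit{Proof of (iii)}. By (\textit{i}) and the Riesz Representation Theorem, $e^{-t\Lambda_{C_\infty}}f(x)=\int f(y)P_t(x,dy)$ for a sub-Markov transition function $P_t$.

To see that no mass is lost, take $f=\chi_\ell$ in \eqref{e2} and put $g:=\chi_\ell-\mu R(\mu)\chi_\ell$. The choice $\varphi=g$ and \eqref{coer} give $\|g\|_2 \leq C\|\nabla\chi_\ell\|_2$. Hence, by Lemma \ref{lem_tr},
$$
\|g\|_\infty^{1+2\gamma} \leq C\|\nabla\chi_\ell\|_p\|\nabla\chi_\ell\|_2^{2\gamma}=C'\ell^{-2\gamma} \rightarrow 0 \quad \text{ as } \ell \rightarrow \infty.
$$
Thus $\int_0^\infty\mu e^{-\mu t}P_t(x,\mathbb R^d)\,dt=1$. Since $P_t(x,\mathbb R^d) \leq 1$ is nonincreasing in $t$, it equals $1$ for all $t$. Every conservative, positivity preserving contraction $C_0$ semigroup on $C_\infty$ is the transition semigroup of a strong Markov process with c\`{a}dl\`{a}g paths \cite[Ch.\,4, Theorem 2.7]{EK}. This is the required Feller process.

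Finally, $\mu+\Lambda_2$ is the operator of the bounded coercive form $\mathcal E$, so $e^{-t\Lambda_2}$ is holomorphic. By Stein interpolation with the bound in $L^{2q}$, so is $e^{-t\Lambda_q}$ (see \cite[Chapters 1 and 3]{O}). Hence, for $t>0$, $e^{-t\Lambda_q}$ maps $L^q$ boundedly into $D(\Lambda_q) \subset C_\infty$, and $P_t(x,\cdot)$ has a density in $L^{q/(q-1)}$. Theorem \ref{thm:feller} is proved. \qed

\begin{thebibliography}{KiS5}

\bibitem[BK]{BK} S.\,E.\,Boutiah and D.\,Kinzebulatov, \textit{Strong solutions of SDEs with critical discontinuities in diffusion coefficients}, arXiv:2608.28528.

\bibitem[EN]{EN} K.-J.\,Engel and R.\,Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem[EK]{EK} S.\,N.\,Ethier and T.\,G.\,Kurtz, \textit{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[Ki]{Ki} D.\,Kinzebulatov, \textit{$\mathcal W^{\alpha,p}$ and $C^{0,\gamma}$ regularity of solutions to $(\mu-\Delta+b\cdot\nabla)u=f$ with form-bounded vector fields}, arXiv:1807.07597.

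\bibitem[KiS]{KiS} D.\,Kinzebulatov and Yu.\,A.\,Sem\"{e}nov, \textit{$W^{1,p}$ regularity of solutions to Kolmogorov equation and associated Feller semigroup}, arXiv:1803.06033.

\bibitem[KiS2]{KiS2} D.\,Kinzebulatov and Yu.\,A.\,Sem\"{e}nov, \textit{On the theory of the Kolmogorov operator in the spaces $L^p$ and $C_\infty$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1573--1647.

\bibitem[KiS3]{KiS3} D.\,Kinzebulatov and Yu.\,A.\,Sem\"{e}nov, \textit{Feller generators and stochastic differential equations with singular (form-bounded) drift}, Osaka J. Math. \textbf{58} (2021), 855--883.

\bibitem[KiS4]{KiS4} D.\,Kinzebulatov and Yu.\,A.\,Sem\"{e}nov, \textit{Feller generators with singular drifts in the critical range}, arXiv:2405.12332.

\bibitem[KiS5]{KiS5} D.\,Kinzebulatov and Yu.\,A.\,Sem\"{e}nov, \textit{Remarks on parabolic Kolmogorov operator}, Teor. Veroyatnost. i Primenen. \textbf{70} (2025), 343--364.

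\bibitem[KiV]{KiV} D.\,Kinzebulatov and R.\,Vafadar, \textit{SDEs with critical general distributional drifts: sharp solvability and blow-ups}, arXiv:2506.09244.

\bibitem[KS]{KS} V.\,F.\,Kovalenko and Yu.\,A.\,Sem\"{e}nov, \textit{$C_0$-semigroups in $L^p(\mathbb R^d)$ and $C_\infty(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$}, Theory Probab. Appl. \textbf{35} (1990), 443--453.

\bibitem[LU]{LU} O.\,A.\,Ladyzhenskaya and N.\,N.\,Ural'tseva, \textit{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem[O]{O} E.\,M.\,Ouhabaz, \textit{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem[St]{St} G.\,Stampacchia, \textit{Le probl\`{e}me de Dirichlet pour les \'{e}quations elliptiques du second ordre \`{a} coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965), 189--257.

\end{thebibliography}

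\end{document}
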